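# Sharp Spectral and Isoperimetric Estimates for Surface Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the bottom of the spectrum of a closed orientable surface group of genus $g\ge2$ depends on the generating set, and prove that the standard generators minimize it. Among generating sets of $2g$ elements, the simple random walk has maximal spectral radius exactly when the Cayley graph is the regular tessellation by $4g$-gons. The proof combines a sharp isoperimetric inequality for subgraphs of all the other Cayley graphs with an optimal Cheeger-type estimate for regular graphs. We also compute the uniform isoperimetric constant, which equals $4\sqrt{g(g-1)}$, and the uniform Følner constant.

## 1. Introduction

This paper is about Laplacians on Cayley graphs of the groups
$$\Gamma_g=\langle a_1,b_1,\dots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]\rangle,\qquad g\ge2 .$$
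A finite generating set $S$ defines two operators in $\ell^2(\Gamma_g)$,
$$(A_Sf)(\gamma)=\sum_{s\in S}\big(f(\gamma s)+f(\gamma s^{-1})\big),\qquad \Delta_S=2|S|-A_S .$$
The bottom of the spectrum is $\lambda_0(\Delta_S)=2|S|-\|A_S\|$, and $\|A_S\|/(2|S|)$ is the spectral radius of the simple random walk. We write $h_S$ for the edge isoperimetric constant of the Cayley graph.

For the standard generators, the Cayley graph is the tessellation $\mathcal T_g$ of the hyperbolic plane by $4g$-gons, with $4g$ of them at each vertex. Its isoperimetric constant is $4\sqrt{g(g-1)}$ [HJL, HS]. Its spectral radius has been estimated many times (see [BCCH]), and for $g=2$ it lies between $0.662772$ [Go] and $0.662816$ [Na].

Much less is known when $S$ varies. The search for extremal generating sets is a theme of the survey [GH]. For growth rates of surface groups it is Problem VII.16 in [dlH], and recent progress is made in [FKT]. Infima over all generating sets were studied for the regular representation in [Sh, Os] and for isoperimetric constants in [ABL, LPV]. The $\ell^2$-Betti number bound of [LPV] gives $h_S\ge4g-4$. A free subgroup of rank $2g-1$ gives $\lambda_0(\Delta_S)\ge4g-2-2\sqrt{4g-3}$. To the best of our knowledge, neither infimum had been determined for any $g\ge2$.

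Our main result, Theorem 6.1, identifies both:
$$\min_S\lambda_0(\Delta_S)=4g-\|A_{\mathcal T_g}\|,\qquad \min_S h_S=4\sqrt{g(g-1)} .$$
Among sets of $2g$ generators, either minimum is attained only when the Cayley graph is $\mathcal T_g$, and all other such sets are separated from it by a gap. For $g=2$ the uniform lower bound on $\lambda_0$ rises from $1.527\ldots$ to the optimal value $2.697\ldots$

The approach comes from the work of Kostenko and Nicolussi on quantum graphs [KN]. They measure isoperimetry by the total length of finite subgraphs, bound the isoperimetric constant by orienting the edges, and pass to the spectrum through a Cheeger-type estimate. We compare the length of a subgraph with the number of its independent cycles. We then use the link with orientations in the opposite direction: an isoperimetric inequality produces a fractional orientation, and the orientation bounds the spectrum. The usual Cheeger estimates are too coarse here, because the norms to be separated differ by an amount that is superexponentially small in $g$. The optimal estimate is Theorem 3.1.

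The article is organized as follows. Section 2 collects the facts about graphs and surface groups that we use. Section 3 proves the Cheeger-type bound. Section 4 estimates supports of elements of the group algebra, and Section 5 derives the isoperimetric inequality from these estimates. Section 6 contains the main theorem, its consequences and an example. A computation in a free group of rank two is placed in Appendix A.

## 2. Cayley graphs of surface groups

### 2.1. Isoperimetric constants

All edges have length one. For a finite graph $\mathcal A$, let $\operatorname{mes}(\mathcal A)$ be its total length, $V(\mathcal A)$ its vertex set and $b(\mathcal A)$ its first Betti number. For an infinite $N$-regular graph $\mathcal G$, with adjacency operator $A_{\mathcal G}$, put
$$h(\mathcal G)=\inf_{X}\frac{\#\{\text{edges leaving }X\}}{|X|}=N-2\sup_{\mathcal A}\frac{\operatorname{mes}(\mathcal A)}{|V(\mathcal A)|}.\tag{2.1}$$
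Here $X$ runs over finite vertex sets and $\mathcal A$ over finite subgraphs. The isoperimetric constant of $\mathcal G$ as a metric graph [KN, Definition 3.2] is $\alpha(\mathcal G)=2h/(N+h)$; this follows from [KN, Lemma 4.2] and its proof. Since $b(\mathcal A)\ge\operatorname{mes}(\mathcal A)-|V(\mathcal A)|$, for $K>1$ we have
$$\operatorname{mes}(\mathcal A)\ge K\,b(\mathcal A)\ \text{ for all }\mathcal A\quad\Longrightarrow\quad h(\mathcal G)\ge N-2-\frac{2}{K-1}.\tag{2.2}$$

### 2.2. Surface groups

From now on $\Gamma=\Gamma_g$ and $n=2g\ge4$. We use the following known facts.

**(F1)** $\Gamma$ has a total order invariant under left and right multiplication (see [RW]). Hence $\mathbb C\Gamma$ has no zero divisors.

**(F2)** Subgroups of infinite index are free. A subgroup of index $m$ is a surface group of rank $m(n-2)+2$.

**(F3)** Every generating $n$-tuple of $\Gamma$ is Nielsen equivalent to the standard one. This is due to Zieschang [Zi] for $g\ne3$ and to Louder [Lo, Theorem 1.1] for all $g$.

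**(F4)** In a one-relator group with cyclically reduced relator $w$, no proper nonempty subword of $w$ represents the identity [We].

By (F2), the rank of a finitely generated subgroup equals its first Betti number, and at most $n$ elements generate either $\Gamma$ or a free group. In particular, *fewer than $n$ elements which are independent in the rational homology of a subgroup containing them form a free basis.*

### 2.3. The relator

Let $S=\{s_1,\dots,s_n\}$ generate $\Gamma$. By (F3), $\Gamma=\langle S\mid w\rangle$, where $w$ is cyclically reduced and is the image of the standard relator under an automorphism of the free group. By (F4), $w$ traces a simple loop $\ell$ in the Cayley graph.

We say that the edge $(\gamma,\gamma s_i)$ has *label* $i$, and we identify it with $\gamma$. The chain of $\ell$ is then $[\ell]=(d_1,\dots,d_n)$, where the Fox derivative $d_i\in\mathbb Z\Gamma$ has one term $\pm\gamma$ for each occurrence of $s_i^{\pm1}$ in $w$. The coefficients of $d_i$ sum to zero. Every cycle of the Cayley graph equals $c[\ell]$ for a unique $c$ in the group ring. Define
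$$R_i=\langle\gamma'\gamma^{-1}:\gamma,\gamma'\in\operatorname{supp}d_i\rangle,\qquad \xi_i=\sum_\gamma d_i(\gamma)[\gamma]\in H_1(\Gamma;\mathbb Z).$$
The class $\xi_i$ lies in the image of $R_i$.

Let $s_1^*,\dots,s_n^*$ be the basis of $H^1(\Gamma;\mathbb Z)$ dual to $S$. The matrix $(s_k^*(\xi_i))$ represents the class of $w$ in the second lower central quotient $\Lambda^2\mathbb Z^n$ of the free group. It is skew-symmetric and unimodular, because this is so for the standard relator. Therefore $\xi_1,\dots,\xi_n$ is a basis of $H_1(\Gamma;\mathbb Z)$, and $\Omega(\xi_i,\cdot):=s_i^*$ defines a nondegenerate skew form $\Omega$.

**Definition 2.1.** The set $S$ is *geometric* if every generator occurs exactly twice in $w$.

In this case the presentation complex is a closed surface, possibly with some vertices identified. As $\Gamma$ is not a free product, there are no such identifications. So the Cayley graph of a geometric set is $\mathcal T_g$.

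## 3. The Cheeger-type bound

For $N\ge3$ and real $K\ge2$ put
$$\Phi_N(K)=\inf_{\theta>0}\left\{2\cosh\theta+(N-2)\,\frac{\cosh\big((K/2-1)\theta\big)}{\cosh(K\theta/2)}\right\}.$$
The choice $e^\theta=\sqrt{N-1}$ shows that
$$\Phi_N(K)\le2\sqrt{N-1}+(N-2)^2(N-1)^{-(K+1)/2}.\tag{3.1}$$

**Theorem 3.1.** *If $\mathcal G$ is $N$-regular and $h(\mathcal G)\ge N-2-\frac2{K-1}$, then $\|A_{\mathcal G}\|\le\Phi_N(K)$.*

*Proof.* Let $f$ be real and finitely supported, and let $\mathcal A$ be the subgraph induced on its support. By (2.1), any $m$ edges have at least $m(K-1)/K$ endpoints. The weighted form of Hall's theorem therefore gives a fractional orientation of $\mathcal A$. That is, there are numbers $x(v,u)\ge0$, for adjacent $v,u$, with
$$x(v,u)+x(u,v)=K-1,\qquad \sum_u x(v,u)\le K .$$
Fix $\theta>0$ and set
$$\varphi(x)=\frac{\cosh\big((x+1-K/2)\theta\big)}{\cosh\big((x-K/2)\theta\big)}=\cosh\theta+\sinh\theta\,\tanh\big((x-K/2)\theta\big).$$
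This function is positive and increasing, and it is convex for $x\le K/2$. It satisfies
$$\varphi(x)\,\varphi(K-1-x)=1,\qquad \varphi(x)+\varphi(K-x)=2\cosh\theta .$$
The first identity gives $2|f(v)f(u)|\le\varphi(x(v,u))f(v)^2+\varphi(x(u,v))f(u)^2$. Hence
$$|(A_{\mathcal G}f,f)|\le\sum_vf(v)^2\sum_u\varphi(x(v,u)).$$
As $\varphi$ is positive and increasing, it remains to show that
$$\sum_{k=1}^N\varphi(x_k)\le2\cosh\theta+(N-2)\varphi(0)$$
whenever $x_1\ge\dots\ge x_N\ge0$ and $\sum x_k=K$.

If $x_1\ge K/2$, convexity gives $\sum_{k\ge2}\varphi(x_k)\le\varphi(K-x_1)+(N-2)\varphi(0)$, and the second identity applies. Otherwise all $x_k$ lie in $[0,K/2]$. There the sum is convex, so it is at most its value at the extreme point $(K/2,K/2,0,\dots,0)$. ∎

For an integer $K\ge3$, let $\mathcal C_{n,K}$ be the standard Cayley graph of the free product of $n$ cyclic groups of order $K$. The next lemma shows that Theorem 3.1 is optimal.

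**Lemma 3.2.** *The graph $\mathcal C_{n,K}$ satisfies the hypothesis of Theorem 3.1 with $N=2n$, and its adjacency operator has norm $\Phi_{2n}(K)$.*

*Proof.* Its circuits are edge-disjoint and have length $K$, so (2.2) applies.

For the lower bound on the norm, let $\lambda>\|A\|$ and $u=(\lambda-A)^{-1}\delta_o>0$. By symmetry, $u$ takes the same value $r\,u(o)$ at all neighbours of $o$. Every vertex is a cut vertex. So if a circuit is attached at $v$ and leads away from $o$, then $u=r\,u(v)$ at both neighbours of $v$ on it.

The values $u_0,\dots,u_K=u_0$ along a circuit through $o$ therefore satisfy
$$\mu u_k=u_{k-1}+u_{k+1}+\delta_{k,0},\qquad \mu=\lambda-(2n-2)r,$$
with indices modulo $K$. Summing over $k$ gives $\mu>2$, say $\mu=2\cosh\theta$. Then $u_k$ is proportional to $\cosh((k-K/2)\theta)$. Thus $r=\varphi(0)$ and $\lambda\ge\Phi_{2n}(K)$. ∎

**Remark 3.3.** Mohar's estimate $\|A\|\le\sqrt{N^2-h^2}$ [Mo] exceeds $2\sqrt{N-1}$ by a term of order $1/K$, whereas the excess in (3.1) is exponentially small in $K$. Spectral bounds from orientations appear in [DK, DM] and [KN, Section 6]. Splitting $2f(v)f(u)$ with edge weights is Gabber's method (see [BCCH]). Norms of free products are classical [Wo], and a formula similar to $\Phi_N$ occurs in Paschke's lower bound [Pa].

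## 4. Supports in the group algebra

For a finite set $U\subset\Gamma$ and a subgroup $H$, let $|U/H|$ be the number of left cosets $\gamma H$ meeting $U$. Let $\mathbb CU$ be the linear span of $U$. For $0\ne d\in\mathbb C\Gamma$ put
$$L(d)=\langle\gamma^{-1}\gamma':\gamma,\gamma'\in\operatorname{supp}d\rangle,\qquad \delta(U,d)=\dim(\mathbb CU\cap\mathbb C\Gamma d).$$
We shall use Newton polytopes of group ring elements (compare [FT]) and counting by leading terms in an ordered group (compare [Mi]).

**Lemma 4.1.** *If $H_1,\dots,H_k\le\Gamma$ generate their free product $H$, then*
$$\sum_m\big(|U|-|U/H_m|\big)\le|U|-|U/H| .$$

*Proof.* Join each $\gamma\in U$ to the $k$ cosets $\gamma H_m$. A circuit in this bipartite graph would give a relation between the $H_m$, so the graph is a forest. It has $k|U|$ edges, $|U|+\sum_m|U/H_m|$ vertices, and at least $|U/H|$ components. ∎

**Lemma 4.2.** *There are $\theta_1,\dots,\theta_r\in L(d)$ whose classes form a basis of $H_1(L(d);\mathbb R)$, and such that for every $k$ and every finite $U$*
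$$\delta(U,d)\le|U|-|U/\langle\theta_k\rangle| .$$

*Proof.* We use induction on $|\operatorname{supp}d|$. Write $L=L(d)$. After a left translation we may assume that $d\in\mathbb CL$ and $1\in\operatorname{supp}d$. If $L$ is trivial, there is nothing to prove.

Suppose $L=\langle\theta\rangle\neq1$. Then $\mathbb CU\cap\mathbb C\Gamma d$ splits over the left cosets of $L$ and contains no group element. So it has positive codimension in each coset meeting $U$, as required.

Suppose $L$ has rank at least two. The image of $\operatorname{supp}d$ in $H_1(L;\mathbb R)$ has a full-dimensional convex hull. Let $\psi\colon L\to\mathbb R$ be a nonzero homomorphism which attains its maximum on a facet. Extend $\psi$ to $\Gamma$ so that $\psi(\gamma l)=\psi(\gamma)+\psi(l)$ for $l\in L$. For $y\neq 0$, let $y^\psi$ be the part of $y$ on which $\psi$ is maximal.

By (F1), $(cd)^\psi=c^\psi d^\psi$. The top parts of the elements of a finite-dimensional space span a space of the same dimension. Hence $\delta(U,d)\le\delta(U,d^\psi)$.

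Now $d^\psi$ has fewer terms than $d$. The elements which induction provides for $d^\psi$ span the hyperplane of $H_1(L;\mathbb R)$ parallel to the facet. Two non-parallel facets give a spanning set, from which we select a basis. ∎

**Corollary 4.3.** *If $1\le r\le\min\{3,\operatorname{rank}L(d)\}$, then $|U|\ge r\,\delta(U,d)+|U/L(d)|$.*

*Proof.* Since $r<n$, the elements $\theta_1,\dots,\theta_r$ form a free basis. Add their inequalities and apply Lemma 4.1. ∎

In free groups the next fact is due to Kent [Ke] and to Louder and McReynolds.

**Corollary 4.4.** *Let $M,R\le\Gamma$ have rank two. If $\langle M,R\rangle$ has rank at least three, then $M\cap R$ is cyclic or trivial.*

*Proof.* Let $M=\langle y_1,y_2\rangle$ and $R=\langle y_3,y_4\rangle$. Their join is free of rank three or four, or it is $\Gamma$ and $n=4$. By Nielsen's theorem or (F3), it has a presentation on $y_1,\dots,y_4$ with at most one relator. So all cycles of the corresponding Cayley graph are left multiples of one chain $(z_1,\dots,z_4)$.

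Let $1\ne u\in M\cap R$. A path from $1$ to $u$ in $y_1,y_2$ and a path from $1$ to $u$ in $y_3,y_4$ together form a cycle. Taking the boundary of the first path gives
$$u-1\in\mathbb C\Gamma d,\qquad d=z_1(y_1-1)+z_2(y_2-1).$$
The element $d$ is nonzero and its coefficients sum to zero, so $L(d)\ne1$. Lemma 4.2 with $U=\{1,u\}$ shows that $u\in\langle\theta_1\rangle$, and $\theta_1$ does not depend on $u$. ∎

## 5. The isoperimetric inequality

We keep the notation of Section 2.3.

**Theorem 5.1.** *Let $S$ be a generating set of $n=2g$ elements which is not geometric. Then every finite subgraph $\mathcal A$ of its Cayley graph satisfies*
$$\operatorname{mes}(\mathcal A)\ge2n\,b(\mathcal A).$$

We count the edges of $\mathcal A$ one label at a time. Labels with non-cyclic $R_i$ contribute at least $2b(\mathcal A)$ edges each. The main task is to compensate for the deficit of the other labels.

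### 5.1. Quotients of the relator

Call a finitely generated free subgroup $H\le\Gamma$ *admissible* if the graph $H\ell$ is connected and all its integral cycles lie in $\mathbb ZH[\ell]$. Put $Y_H=H\backslash H\ell$.

The loop $\ell$ projects to a closed path without backtracking which crosses every edge of $Y_H$. The *flow* of an edge is the signed number of these crossings. The sequence
$$0\to\mathbb ZH[\ell]\to C_1(H\ell)\to C_0(H\ell)\to\mathbb Z\to0$$
is a free resolution over $\mathbb ZH$. Therefore
$$b(Y_H)=\operatorname{rank}H+1,\qquad H_1(Y_H;\mathbb Z)/\mathbb Z[\ell]\cong H_1(H;\mathbb Z).\tag{5.1}$$
In particular, $[\ell]$ is a primitive class in $H_1(Y_H;\mathbb Z)$.

Admissible subgroups arise in two ways.

First, a free subgroup $H$ generated by some of the $R_i$ is admissible. The graph $H\ell$ is connected, because each generator moves an edge of $\ell$ to an edge of $\ell$. For such an $i$, the edges of $H\ell$ with label $i$ form a single coset $H\gamma$. If $c[\ell]$ is supported in $H\ell$, then $cd_i\in\mathbb ZH\gamma$, and (F1) gives $c\in\mathbb ZH$.

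Second, let $H$ be admissible and let $e$ be an edge of $Y_H$. Let $H_e$ be generated by the elements of $H$ which move one edge of $\ell$ over $e$ to another. The same argument shows that $H_e$ is admissible. If $e$ has label $i$, then $H_e\le H\cap R_i$.

**Lemma 5.2.**

(i) *Let $H$ be admissible and let $e$ be an edge of $Y_H$ with flow $\pm1$. If $H_e$ is cyclic, then $e$ is crossed exactly once.*

(ii) *If $R_i$ is cyclic, then $s_i$ occurs exactly twice in $w$, and $R_i$ has a generator of class $\xi_i$.*

*Proof.* Let $\langle\tau\rangle\ne1$ be admissible. By (5.1), a spanning tree of $Y_{\langle\tau\rangle}$ omits two edges. The corresponding loops map to $\tau^p$ and $\tau^q$ with $p,q$ coprime.

A cycle in $\langle\tau\rangle\ell$ is determined by its coefficients $P,Q\in\mathbb Z[\tau^{\pm1}]$ over these two edges. They are subject only to $P(\tau^p-1)+Q(\tau^q-1)=0$. Since $[\ell]$ generates all cycles, it has
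$$P=\pm\tau^m\,\frac{\tau^q-1}{\tau-1}.$$
Any non-separating edge can serve as the first omitted edge. So such an edge is always crossed in the same direction. A separating edge has a circuit on each side, so its coefficient is $(\tau^p-1)(\tau^q-1)/(\tau-1)$ up to a unit.

(i) If $H_e$ is trivial, the claim is clear. Otherwise take $\langle\tau\rangle=H_e$. The crossings of $e$ are the crossings of a single edge of $Y_{H_e}$. This edge has flow $\pm1$, so it is non-separating and is crossed once.

(ii) Take $\langle\tau\rangle=R_i$. The unique edge with label $i$ has flow zero, so it is separating. Hence $\xi_i=\pm pq[\tau]$. As $\xi_i$ is primitive, $pq=\pm1$, and $d_i$ has two terms. ∎

### 5.2. Counting edges

Fix $\mathcal A$ with $b=b(\mathcal A)\ge1$. Let $U_i\subset\Gamma$ be the set of its edges with label $i$, and put $m_i=|U_i|$. The space
$$W=\{c\in\mathbb C\Gamma:\ c[\ell]\text{ is supported in }\mathcal A\}$$
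has dimension $b$, so $\delta(U_i,d_i)\ge b$.

Order $\Gamma$ as in (F1), and let $F=\{\max\operatorname{supp}c:0\ne c\in W\}$. Then $|F|=b$. For a subgroup $H$ write $\nu(H)=|F/H|$.

If $u_i=\max\operatorname{supp}d_i$, then $Fu_i\subset U_i$ and $u_iL(d_i)u_i^{-1}=R_i$. Hence $|U_i/L(d_i)|\ge\nu(R_i)$, and Corollary 4.3 gives
$$m_i\ge\min\{3,\operatorname{rank}R_i\}\,b+\nu(R_i).\tag{5.2}$$

Let $\mathcal B$ be the set of labels with cyclic $R_i$. For $i\in\mathcal B$ put $x_i=b-\nu(R_i)$, so that $m_i\ge2b-x_i$.

For a subgroup $M$, let $P(M)$ be the span of its image in $H_1(\Gamma;\mathbb Q)$. Suppose that $M$ has rank two and $I\subset\mathcal B$. Suppose also that $P(M)$ is a plane which meets $\operatorname{span}\{\xi_i:i\in I\}$ trivially. Then $|I|\le n-2$, and
$$\sum_{i\in I}x_i\le\begin{cases}\nu(M),&|I|\le n-3,\\ 2\nu(M),&|I|=n-2.\end{cases}\tag{5.3}$$
In the first case, the generators of $M$ and of the $R_i$, $i\in I$, form a free basis, and Lemma 4.1 applies with $U=F$. In the second case, split $I$ into two nonempty parts and use the first case twice.

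### 5.3. Labels of rank two

In this subsection all $R_i$ have rank at most two. Fix $j\notin\mathcal B$. Call $k\ne j$ a *partner* of $j$ if $\langle R_j,R_k\rangle$ has rank two. If partners exist, choose one and put $M=\langle R_j,R_k\rangle$; then $P(M)=\operatorname{span}\{\xi_j,\xi_k\}$. Otherwise put $M=R_j$. All labels other than $j$ and its chosen partner are called *exterior*.

**Lemma 5.3.** *One of the following holds.*

(a) *The partner of $j$ is a label $i\in\mathcal B$, and $m_i+m_j\ge4b+2\nu(M)$.*

(b) *$P(M)$ is a plane which meets $\operatorname{span}\{\xi_i:i\in\mathcal B\}$ trivially.*

*Proof.* If the partner is not in $\mathcal B$, then (b) holds. So assume that $j$ has either a partner in $\mathcal B$ or no partner.

Let $Y=Y_M$. By (5.1), $b(Y)=3$. The graph $Y$ has a unique edge $e_j$ with label $j$. This edge has flow zero, and it is crossed at least four times because $R_j$ is not cyclic.

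Let $l$ be exterior. Then $\langle M,R_l\rangle$ has rank at least three. This holds by definition if there is no partner, and otherwise because three of the classes $\xi$ are independent. If $l\notin\mathcal B$, then $M\cap R_l$ is cyclic or trivial by Corollary 4.4. If $l\in\mathcal B$, then $\langle M,R_l\rangle=M*R_l$, so $M\cap R_l$ is trivial.

Thus $M_e$ is cyclic or trivial for every edge $e\ne e_j$. By Lemma 5.2(i),
$$\text{every edge of }Y\text{ with flow }\pm1\text{ is crossed exactly once.}\tag{5.4}$$

*Step 1: the edge $e_j$ does not separate $Y$.* Suppose it does. Neither side is a tree, since $\ell$ does not backtrack. So one side $Z$ has $b(Z)=1$.

The loop $\ell$ makes $t\ge2$ excursions into $Z$. They wind $a_1,\dots,a_t\neq0$ times around the circuit of $Z$. Pairing the two crossings of $e_j$ in each excursion gives
$$\xi_j=\pm(a_1+\dots+a_t)\,\zeta,$$
where $\zeta\in H_1(\Gamma;\mathbb Z)$ is the class of the circuit. As $\xi_j$ is primitive, $\sum a_k=\pm1$. An edge of the circuit then has flow $\pm1$ and is crossed at least $t$ times. This contradicts (5.4).

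It follows that $s_j^*=\Omega(\xi_j,\cdot)$ does not vanish on $P(M)$. Since $\xi_j\in P(M)$, the space $P(M)$ is a plane on which $\Omega$ is nondegenerate.

*Step 2: if $j$ has no partner, then (b) holds.* By Step 1, it suffices to show that $s_i^*=\Omega(\xi_i,\cdot)$ vanishes on $P(M)$ for each $i\in\mathcal B$. Suppose it does not.

Since $M\cap R_i$ is trivial, $Y$ has exactly two edges $f,f'$ with label $i$, each crossed once. Consider two functionals on $H_1(Y)$: the coefficient of $f$, and $s_i^*$. The first is nonzero on $[\ell]$. The second is nonzero but vanishes on $[\ell]$. So they are independent, and hence so are the coefficients of $f$ and $f'$.

Thus $Y'=Y\setminus\{f,f'\}$ is connected and $b(Y')=1$. Apart from $f$ and $f'$, the loop $\ell$ consists of two non-backtracking paths $v_1,v_2$ in $Y'$.

Suppose $e_j$ lies on the circuit of $Y'$. Then each $v_k$ crosses it in one direction only. The flow is zero, so one path crosses it $a$ times forwards and the other $a$ times backwards, with $a\ge2$. Consequently
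$$d_j=(\gamma_1-\gamma_2)(1+\sigma+\dots+\sigma^{a-1})$$
for some $\gamma_1,\gamma_2,\sigma\in\Gamma$. Then $\xi_j$ is divisible by $a$, which is impossible.

Otherwise $e_j$ cuts off a tree from $Y'$. Each $v_k$ crosses $e_j$ at most twice, hence exactly twice. So each $v_k$ begins and ends in that tree. All endpoints of $f$ and $f'$ then lie in the tree, and $e_j$ separates $Y$. This contradicts Step 1.

*Step 3: if the partner is $i\in\mathcal B$, then (a) holds.* Let $e_i$ be the unique edge with label $i$. By Step 1, $s_i^*$ and $s_j^*$ are independent on $P(M)$. So $Y\setminus\{e_i,e_j\}$ is connected and has one circuit.

The class $[\ell]$ is primitive and has flow zero on $e_i$ and $e_j$. Hence it is, up to sign, the class of that circuit. Choose an edge $f$ on the circuit. By (5.4) it is crossed once.

The complement of $\{f,e_i,e_j\}$ is a spanning tree. The relation $\ell$ eliminates the generator belonging to $f$. So the loops $x$ and $\sigma$ belonging to $e_i$ and $e_j$ generate $M$, and therefore form a basis of it.

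With $f$ removed, $\ell$ reads a reduced word in $x$ and $\sigma$. Both exponent sums are zero and $x$ occurs twice, so this word is
$$\sigma^kx^{\pm1}\sigma^{a}x^{\mp1}\sigma^{-k-a}.$$
Its derivative gives $\xi_j=\pm a[x]$, so $a=\pm1$. The letter $\sigma$ occurs at least four times. After inverting generators and reversing the path if necessary, the word becomes
$$\sigma^kx\sigma x^{-1}\sigma^{-k-1},\qquad k\ge1 .$$

For each left coset $C$ of $M$, let $W_C$ be the projection of $W$ to $\mathbb CC$. Then $\sum_C\dim W_C\ge b$, and $W_C\ne0$ for at least $\nu(M)$ cosets. The supports of $W_Cd_i$ and $W_Cd_j$ lie in $U_i$ and $U_j$, and they are disjoint for different $C$. By Lemma A.1, when $W_C\ne0$ they contain together at least $4\dim W_C+2$ edges. Summing over $C$ gives (a). ∎

*Proof of Theorem 5.1.* Since $S$ is not geometric, Lemma 5.2(ii) gives $|\mathcal B|<n$. So the generators of the $R_i$, $i\in\mathcal B$, form a free basis, and $\sum_{\mathcal B}x_i\le b$ by Lemma 4.1. If some $R_j$ has rank at least three, summing (5.2) proves the theorem.

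Assume now that all ranks are at most two. Suppose that case (a) of Lemma 5.3 holds for some $j$. Apply (5.3) with $I=\mathcal B\setminus\{i\}$ to obtain
$$\operatorname{mes}(\mathcal A)\ge4b+2\nu(M)+2(n-2)b-\sum_{l\in I}x_l\ge2nb .$$

Otherwise (b) holds for every $j\notin\mathcal B$. By (5.2),
$$\operatorname{mes}(\mathcal A)\ge2nb+\sum_{j\notin\mathcal B}\nu(R_j)-\sum_{i\in\mathcal B}x_i .$$
Choose $j\notin\mathcal B$ with the least $\nu(R_j)$. The corresponding group $M$ has $\nu(M)\le\nu(R_j)$. At least two labels lie outside $\mathcal B$, so (5.3) with $I=\mathcal B$ shows that the last sum is at most the preceding one. ∎

## 6. Extremal generating sets

Put $h_g=4\sqrt{g(g-1)}$. Recall that $h(\mathcal T_g)=h_g$ [HJL, HS].

**Theorem 6.1.** *Let $g\ge2$.*

(i) *If $S$ is a non-geometric generating set of $\Gamma_g$ with $2g$ elements, then*
$$\|A_S\|\le\Phi_{4g}(4g)<\|A_{\mathcal T_g}\|,\qquad h_S\ge4g-2-\frac{2}{4g-1}>h_g .$$

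(ii) *Every finite generating set $S$ of $\Gamma_g$ satisfies*
$$\lambda_0(\Delta_S)\ge4g-\|A_{\mathcal T_g}\|,\qquad h_S\ge h_g .$$
*Both bounds are attained by the standard generators.*

*Proof.* (i) Theorem 5.1 and (2.2) give the lower bound for $h_S$. It exceeds $h_g$ because
$$h_g=\sqrt{(4g-2)^2-4}<4g-2-\frac2{4g-2}.$$
Theorem 3.1 with $N=K=4g$ then gives $\|A_S\|\le\Phi_{4g}(4g)$.

The graph $\mathcal T_g$ is also the Cayley graph of the Fuchsian group
$$\langle y_1,\dots,y_n\mid y_1^{2n},\dots,y_n^{2n},\,(y_1\cdots y_n)^2\rangle .$$
Indeed, this Cayley graph is a planar tessellation of degree $2n$ in which all faces have $2n$ sides. The group is a proper quotient of the free product of $n$ cyclic groups of order $2n$. The kernel is a nontrivial normal subgroup of that free product, so it is non-amenable.

By Kesten's theorem [Kes], passing to the quotient by a non-amenable normal subgroup strictly increases the norm of the adjacency operator. Together with Lemma 3.2, this gives
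$$\|A_{\mathcal T_g}\|>\|A_{\mathcal C_{n,2n}}\|=\Phi_{4g}(4g).$$

(ii) As in the usual argument for growth rates [dlH], choose $S_0\subset S$ mapping to a basis of $H_1(\Gamma;\mathbb Q)$. Then $\Delta_S\ge\Delta_{S_0}$ and $h_S\ge h_{S_0}$. By (F2), $S_0$ either generates $\Gamma$ or is a free basis.

In the first case its Cayley graph is $\mathcal T_g$, or else part (i) applies. In the second case its graph is a $4g$-regular forest. Then (2.2) and Theorem 3.1 apply with $K=4g$ and give the same bounds as in (i). ∎

We record two consequences. The first concerns quantum graphs. Let $\mathbf H_S$ be the Kirchhoff Laplacian on the equilateral metric Cayley graph $\mathcal G_S$.

**Corollary 6.2.** *If $S$ generates $\Gamma_g$ and $|S|=2g$, then*
$$\lambda_0(\mathbf H_S)\ge\arccos^2\frac{\|A_{\mathcal T_g}\|}{4g},\qquad \alpha(\mathcal G_S)\ge\frac{2\sqrt{g-1}}{\sqrt g+\sqrt{g-1}} .$$
*Equality holds in either estimate if and only if $S$ is geometric.*

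*Proof.* Combine Theorem 6.1 with $\cos\sqrt{\lambda_0(\mathbf H_S)}=\|A_S\|/4g$ (see [KN, Theorem 2.11]) and with $\alpha=2h/(4g+h)$. ∎

The *uniform Følner constant* [ABL] is the infimum, over all finite generating sets and all finite nonempty $B\subset\Gamma$, of the proportion of points of $B$ having a neighbour outside $B$.

**Corollary 6.3.** *The uniform Følner constant of $\Gamma_g$ equals $h_g/(1+h_g)$.*

*Proof.* Work in the graph of the set $S_0$ chosen above. By (2.1), its finite subgraphs satisfy $\operatorname{mes}(\mathcal A)\le\eta|V(\mathcal A)|$, where $\eta=n-h_g/2\in(1,3/2)$.

Let $X$ be a finite vertex set spanning $e$ edges. Write the number of its outer neighbours as $2n|X|-2e-p$. If $q$ of these neighbours have at least two edges to $X$, then $q\le p$. Adding them to $X$ gives
$$e+p+q\le\eta(|X|+q).$$
Hence $p\le2(\eta|X|-e)$, and $X$ has at least $h_g|X|$ outer neighbours.

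Taking for $X$ the points of $B$ with no neighbour outside $B$ gives the lower bound. For the upper bound, take a nearly optimal set for $h(\mathcal T_g)$ and add its neighbours. ∎

**Example 6.4.** Replace the standard generator $a_1$ by $a=a_1a_2$. The relator becomes
$$aa_2^{-1}b_1a_2a^{-1}b_1^{-1}[a_2,b_2]\cdots[a_g,b_g],$$
which has length $4g+2$. The path $aa_2^{-1}$ occurs in it once in each direction. So $k$ translates of $\ell$ can be chained along this path. They form a subgraph with at least $k$ independent cycles and at most $4gk+2$ edges. Thus the constant in Theorem 5.1 is sharp.

For $g=2$, estimate (3.1) shows that every non-geometric set of four generators has spectral radius at most $0.66215$. For geometric sets it is at least $0.662772$ [Go].

**Remark 6.5.** The proof does not require the value of $\|A_{\mathcal T_g}\|$ and does not compute it. We characterize equality only among sets of $2g$ generators.

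## Appendix A. A support estimate in the free group

Let $M$ be free on $\sigma,x$, and let $k\ge1$. In the Cayley tree of $M$, place the path $\sigma^kx\sigma x^{-1}\sigma^{-k-1}$ so that its middle $\sigma$-edge starts at $1$. The components of its chain are
$$d_x=(1-\sigma)x^{-1},\qquad d_\sigma=1+(1-\sigma)x^{-1}(\sigma^{-1}+\dots+\sigma^{-k})-\sigma x^{-1}\sigma^{-k-1}.$$
The support of a subspace means the union of the supports of its elements.

**Lemma A.1.** *Every nonzero finite-dimensional subspace $W\subset\mathbb CM$ satisfies*
$$|\operatorname{supp}Wd_x|+|\operatorname{supp}Wd_\sigma|\ge4\dim W+2 .$$

*Proof.* Call the left cosets of $\langle\sigma\rangle$ *lines*. They are the vertices of a tree in which each $p\in M$ gives an edge joining $p\langle\sigma\rangle$ to $px^{-1}\langle\sigma\rangle$. To this edge attach the *window*
$$N_p=\{px^{-1}\sigma^{-1},\dots,px^{-1}\sigma^{-k-1}\},$$
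which lies in the second of the two lines.

The coefficient of $cd_x$ at $px^{-1}$ is $c(p)-c(p\sigma^{-1})$. The element $cd_\sigma$ is the sum of $c$ and of one term for each $p$, supported in $N_p$. This term equals $c(p)-c(p\sigma^{-1})$ at the first $k$ points of $N_p$, and $-c(p\sigma^{-1})$ at the last point.

Root the tree at a line meeting $\operatorname{supp}W$. Order the lines meeting $\operatorname{supp}W$ by nondecreasing distance from the root. For such a line $\Lambda$, let $W_\Lambda$ consist of the elements of $W$ which vanish on all later lines. Let $V_\Lambda$ be its restriction to $\Lambda$, and put $r_\Lambda=\dim V_\Lambda$. Then $\sum_\Lambda r_\Lambda=\dim W$.

Suppose $r=r_\Lambda\ge1$. The support of $V_\Lambda$ has at least $r$ points. The support of $V_\Lambda(1-\sigma)$ has at least $r+1$ points, since the coefficients of its elements sum to zero. Assign to $\Lambda$ the following edges:

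- the $x$-edges $px^{-1}$ with $p\in\operatorname{supp}V_\Lambda(1-\sigma)$;
- the $\sigma$-edges in $\operatorname{supp}V_\Lambda$;
- the $\sigma$-edges in the windows $N_p$, $p\in\Lambda$, at which the corresponding term is nonzero for some element of $V_\Lambda$.

These number at least
$$(r+1)+r+\big(k(r+1)+r\big)=(k+3)r+k+1 .$$
If $\Lambda$ is not the root, discard the $\sigma$-edges lying in the window of the tree edge between $\Lambda$ and its parent. At most $k+1$ edges are lost, so at least $4r$ remain.

Elements of $W_\Lambda$ vanish on all descendants of $\Lambda$. So no other term contributes at a remaining edge, and every remaining edge lies in $\operatorname{supp}Wd_x$ or $\operatorname{supp}Wd_\sigma$.

An $x$-edge can be assigned only to the line it enters. A $\sigma$-edge can be assigned only to its own line or to the parent of that line. In the latter case it lies in the window discarded by its own line. Hence no edge is counted twice, and we have found $4\dim W$ edges.

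Finally consider the root. If $r\ge1$ there, nothing is discarded, and we gain $k+1\ge2$ further edges. If $r=0$, then at least two $x$-edges entering the root lie in $\operatorname{supp}Wd_x$, and they have not been counted. ∎
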